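\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Stratification of Tate Motives via Field Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\olQ}{\overline{\QQ}}
\newcommand{\mc}{\mathcal}
\newcommand{\unit}{\mathbf 1}
\DeclareMathOperator{\DTM}{DTM}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Locid}{Locid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
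\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\begin{abstract}
We give a short proof of Rubinstein's theorem that the derived category of integral mixed Tate motives over \(\olQ\) is stratified. We construct one field object for each prime, using cones and telescopes, and check that these objects generate the category. The only arithmetic input is the motivic cohomology of the base field, and the Balmer spectrum need not be known in advance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rigidly-compactly generated tensor-triangulated category \(\mc T\) is \textbf{\textit{stratified}}, in the sense of Barthel, Heard and Sanders \cite{BHS}, when the Balmer--Favi support identifies its localizing tensor ideals with the subsets of the Balmer spectrum \(\Spc(\mc T^c)\). For Tate motives over \(\olQ\) this spectrum was determined by Gallauer \cite{Gal}. It consists of a generic point \(m_0\) and, for each prime number \(p\), a point \(e_p\) of height one and a point \(m_p\) of height two. Starting from that computation, Rubinstein \cite{Rub} proved the following result, of which we give a new proof (Theorem~\ref{main}):

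\begin{theorem}[Rubinstein]
The category \(\DTM(\olQ,\ZZ)\) is stratified.
\end{theorem}

As in \cite{Rub}, the telescope conjecture follows (Corollary~\ref{telescope}):

\begin{theorem}[Rubinstein]
The smashing ideals of \(\DTM(\olQ,\ZZ)\) are generated by compact objects.
\end{theorem}

The original proof, which is the only one we know of, uses a different theory at each kind of prime. At \(m_0\) it extends work of Levine and Peter \cite{Lev, Pet} on the motivic t-structure to big motives, by means of an unbounded realization functor. At \(e_p\) it passes to \'etale motives and applies rigidity. At \(m_p\) it compares compact motives with filtered vector spaces, and transports stratification across this comparison using the homological spectrum and Brown--Adams representability.

We use none of these tools, nor the computations of spectra by Peter and Gallauer. Call a nonzero object \(K\) a \emph{field object} if every \(K\otimes t\) is a coproduct of shifted Tate twists of \(K\). We write down three kinds:
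\begin{enumerate}
\item with rational coefficients, the object \(M_0\) obtained from the unit by killing its cohomology in positive weights, one weight at a time (see \S\ref{rational});
\item with \(\ZZ/p\) coefficients, the telescope \(E_p\) of the Bott map (see \S\ref{modp});
\item with \(\ZZ/p\) coefficients, the cone \(M_p\) of the Bott map (see \S\ref{modp}).
\end{enumerate}
A formal criterion (Proposition~\ref{criterion}) gives stratification once we know that these objects generate and can be told apart by compact objects. The main point is generation with rational coefficients. There we show that the cone of \(\unit\to M_0\) is itself a coproduct of twists of \(M_0\), so that a single triangle builds the unit.

Classifying localizing ideals through residue fields is Neeman's method \cite{Nee}, axiomatized by Hovey, Palmieri and Strickland \cite{HPS}. Proposition~\ref{criterion} is a variant of it, and field objects are also used in \cite[\S6]{Rub}. Barthel, Heard, Sanders and Zou \cite{BHSZ} prove general criteria and descent theorems of this kind. Descent along change of coefficients would, however, still need the rational and mod \(p\) cases as input. Our mod \(p\) argument is a bigraded, one-variable form of the construction of residue objects by Dell'Ambrogio and Stanley \cite{DS}. Schemeil and Sparks \cite{SS} likewise separate the cone of the Bott map from its localization, without a filtered model, in order to compute spectra of compact motives. The model for \(M_0\) is the regular representation of a free pro-unipotent group, with the resulting injective resolution of length one of the trivial representation. Balmer and Gallauer \cite{BG} use cohomological dimension one for a similar purpose, for the group \(\ZZ_p\). What we add is that these constructions can be carried out directly on big Tate motives, knowing only the cohomology of the point.

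Finally, the proof applies to every algebraically closed field satisfying the vanishing condition of Peter and Gallauer (Hypothesis~\ref{vanishing}). This includes \(\overline{\FF}_p\), with no need to invert \(p\). The introduction of \cite{Rub} suggests that the theorem should also extend to \(\mathbb C\). We show in Proposition~\ref{complex} that it does not.

\section{Balmer--Favi Support and Field Objects}

In this section \(\mc T\) is a rigidly-compactly generated tt-category. We write \(\Loc\) and \(\Locid\) for the localizing subcategory and the localizing ideal generated by a collection of objects. We first recall some standard material from \cite{BF} and \cite[\S\S1--2]{BHS}.

\begin{remark}\label{idempotents}
A subset \(Y\subseteq\Spc(\mc T^c)\) is Thomason if it is a union of sets \(\supp(x)=\{\mc P: x\notin\mc P\}\) with \(x\) compact. It determines a triangle \(e_Y\to\unit\to f_Y\to e_Y[1]\) with \(e_Y\otimes f_Y=0\) and
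\[\Locid(e_Y)=\ker(f_Y\otimes-)=\Loc(x\in\mc T^c:\supp(x)\subseteq Y).\]
The compact objects of this ideal are exactly those supported in \(Y\).

A subset \(W=Y\setminus Z\), with \(Y\) and \(Z\) Thomason, is called \textbf{weakly visible}. The object \(g(W):=e_Y\otimes f_Z\) depends only on \(W\), and it is nonzero if \(W\ne\varnothing\). Indeed, if it vanishes then \(f_Z\) kills every compact object supported in \(Y\), whence \(Y\subseteq Z\).
\end{remark}

\begin{definition}
The spectrum is \textbf{weakly noetherian} if all its singletons are weakly visible. One then puts \(\Supp(t)=\{\mc P: g(\mc P)\otimes t\neq0\}\), and calls \(\mc T\) \textbf{stratified} if \(\mc L\mapsto\bigcup_{t\in\mc L}\Supp(t)\) is a bijection from localizing ideals to subsets of \(\Spc(\mc T^c)\). By \cite[Theorem~4.1]{BHS}, it is equivalent to ask that
\begin{equation}\label{strat}
\Locid(t)=\Locid(g(\mc P):\mc P\in\Supp(t))\quad\text{for all }t\in\mc T.
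\end{equation}
\end{definition}

\begin{definition}
Fix an invertible object \(\unit(1)\). The \textbf{twists} of an object \(t\) are the objects \(t(n)[i]:=t\otimes\unit(1)^{\otimes n}[i]\) for \(n,i\in\ZZ\). A nonzero object \(K\) is a \textbf{field object} if, for every \(t\), the object \(K\otimes t\) is a (possibly empty) coproduct of twists of \(K\).
\end{definition}

\begin{remark}\label{kunneth}
Let \(K\) be a field object. Then \(K\otimes s\otimes t=0\) if and only if \(K\otimes s=0\) or \(K\otimes t=0\). In particular \(\{x\in\mc T^c:K\otimes x=0\}\) is a prime ideal.
\end{remark}

\begin{proposition}\label{criterion}
Let \((K_a)_{a\in A}\) be a set of field objects, with associated primes \(\mc P_a=\{x\in\mc T^c:K_a\otimes x=0\}\). Assume that:
\begin{enumerate}
\item \(\unit\in\Locid(K_a:a\in A)\);
\item \(\Spc(\mc T^c)\) is covered by weakly visible subsets, each of which contains \(\mc P_a\) for at most one index \(a\).
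\end{enumerate}
Then \(a\mapsto\mc P_a\) is a bijection \(A\to\Spc(\mc T^c)\), the spectrum is weakly noetherian, and \(\mc T\) is stratified.
\end{proposition}

\begin{proof}
Put \(\sigma(t)=\{a:K_a\otimes t\ne0\}\). Tensoring (1) with \(t\) gives
\begin{equation}\label{generation}
\Locid(t)=\Locid(K_a\otimes t:a\in A)=\Locid(K_a:a\in\sigma(t)).
\end{equation}
For \(Y\) Thomason, we have \(a\in\sigma(e_Y)\) if and only if \(K_a\otimes x\neq0\) for some compact \(x\) supported in \(Y\), that is, if and only if \(\mc P_a\in Y\). By Remark~\ref{kunneth} and the idempotent triangle, \(K_a\) kills exactly one of \(e_Y\) and \(f_Y\). Hence for every weakly visible \(W\) we have
\begin{equation}\label{sigmag}
\sigma(g(W))=\{a:\mc P_a\in W\}.
\end{equation}
If \(W\neq\varnothing\) then \(g(W)\ne0\), so \(W\) contains some \(\mc P_a\) by \eqref{generation}.

Now let \(W\) belong to the cover in (2). If \(W\) had two points, some compact \(x\) would lie in exactly one of these two primes. Then \(W\cap\supp(x)\) and \(W\setminus\supp(x)\) would be disjoint, nonempty and weakly visible, so each would contain some \(\mc P_a\), contrary to (2). Thus every singleton belongs to the cover. It is therefore weakly visible, and equals \(\{\mc P_a\}\) for a unique \(a\).

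Finally, \eqref{generation} and \eqref{sigmag} give \(\Locid(g(\mc P_a))=\Locid(K_a)\). Hence \(\Supp(t)=\{\mc P_a:a\in\sigma(t)\}\), and \eqref{generation} becomes \eqref{strat}.
\end{proof}

\section{Derived Categories of Tate Motives}

From now on \(\FF\) is an algebraically closed field. Our references for motives are \cite{CD, MVW} and the summary in \cite[\S3]{Gal}.

\begin{definition}
For a commutative ring \(R\), the category \(\DTM(\FF,R)\) is the localizing subcategory of \(\DM(\FF,R)\) generated by the compact invertible objects \(\unit(n)=R(n)\), \(n\in\ZZ\). For \(t\in\DTM(\FF,R)\) we put
\[\pi^{i,n}(t):=\Hom(\unit,t(n)[i]),\qquad \pi(t):=\bigoplus_{i,n}\pi^{i,n}(t),\]
and call \(i\) the \textbf{degree} and \(n\) the \textbf{weight}. Thus \(\pi(\unit)\) is the motivic cohomology ring \(H^{*,*}(\FF,R)\).
\end{definition}

\begin{remark}\label{formal}
The twists of \(\unit\) are compact generators. So \(\pi\) preserves coproducts and detects isomorphisms, and a localizing subcategory closed under twists is an ideal.

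We also use the usual properties of the homotopy colimit \(t\) of a sequence \(t_0\to t_1\to\cdots\) (see \cite{BN}). It commutes with tensor products, \(\pi(t)=\colim\pi(t_n)\), and any compatible family of maps \(t_n\to s\) extends to \(t\). The cone of \(t_0\to t\) lies in the localizing subcategory generated by the cones of the maps \(t_{n-1}\to t_n\).
\end{remark}

\begin{remark}\label{coefficients}
Let \(k\) be \(\QQ\) or \(\ZZ/p\). Change of coefficients is a tt-functor \(\gamma^*:\DTM(\FF,\ZZ)\to\DTM(\FF,k)\) preserving coproducts and twists. Its right adjoint \(\gamma_*\) preserves coproducts and satisfies the projection formula
\[\gamma_*(s)\otimes t\simeq\gamma_*(s\otimes\gamma^*t)\]
by \cite[Theorem~1.3]{BDS}. In particular it commutes with twists, and \(\pi(\gamma_*s)=\pi(s)\) by adjunction. It follows that \emph{\(\gamma_*\) sends field objects to field objects}. The object \(\gamma_*(\unit)\) is the image of \(k\) under the constant sheaf functor \(D(\ZZ)\to\DTM(\FF,\ZZ)\); see \cite[\S3]{Gal}. For \(k=\ZZ/p\) it is thus \(\cone(p:\unit\to\unit)\).
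\end{remark}

The arithmetic input consists of the following known results, together with Hypothesis~\ref{vanishing}.

\begin{theorem}\label{cohomology}
Let \(p\) be a prime number.
\begin{enumerate}
\item[(a)] In weights \(n\le0\), the only nonzero group \(H^{i,n}(\FF,R)\) is \(H^{0,0}=R\). Moreover \(H^{i,n}(\FF,R)=0\) for \(i>n\), and \(\bigoplus_nH^{n,n}(\FF,R)\) is the Milnor ring \(K^M_*(\FF)\otimes R\).
\item[(b)] If \(p\ne\chr\FF\), then \(H^{*,*}(\FF,\ZZ/p)=\ZZ/p[\beta]\), where the Bott class \(\beta\) has degree \(0\) and weight \(1\).
\item[(c)] If \(p=\chr\FF\), then \(H^{*,*}(\FF,\ZZ/p)=\ZZ/p\).
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) see \cite[Lectures~3--5]{MVW} and \cite[\S3]{Gal}. Part (b) follows from the multiplicative comparison \(H^{i,n}(\FF,\ZZ/p)\simeq H^i_{\text{\'et}}(\FF,\mu_p^{\otimes n})\), valid for \(n\geq0\) and \(i\le n\) \cite[\S6]{Voe}. In (c), the groups with \(i\neq n\) vanish by \cite{GL}, and \(K_n^M(\FF)\) is divisible for \(n>0\).
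\end{proof}

\begin{hypothesis}\label{vanishing}
We have \(H^{i,n}(\FF,\QQ)=0\) whenever \(n>0\) and \(i\ne1\).
\end{hypothesis}

\begin{remark}
This is Beilinson--Soul\'e vanishing together with vanishing in degrees at least two, the condition used in \cite{Pet} and \cite[Hypothesis~6.6]{Gal}. It holds for \(\olQ\) and for \(\overline{\FF}_p\), by the computations of \(K\)-theory due to Borel and to Quillen; see \cite[Remark~6.8]{Gal}.
\end{remark}

The next lemma produces the field objects at both \(m_0\) and \(m_p\).

\begin{lemma}\label{residue}
Let \(k\) be a field and let \(\eta:\unit\to K\) be a map in \(\DTM(\FF,k)\). Assume that \(\pi(K)\) is one-dimensional with basis \(\eta\), and that \(C:=\cone(\eta)\) lies in \(\mc N:=\Loc(\unit(-n):n\ge1)\). Then:
\begin{enumerate}
\item[(a)] If every map from \(\unit\) to a twist of \(t\) factors through \(\eta\), then \(t\) is a coproduct of twists of \(K\).
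\item[(b)] \(K\) is a field object.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a homogeneous basis \(x_j:\unit\to t(n_j)[i_j]\) of \(\pi(t)\) and extend each \(x_j\) to \(K\). The resulting map \(\coprod_jK(-n_j)[-i_j]\to t\) takes a basis to a basis on \(\pi\), so it is an isomorphism.

(b) Since \(\mc N\otimes\mc N\subseteq\mc N\), the triangle \(C\to C\otimes K\to C\otimes C\) shows that \(C\otimes K\in\mc N\). Since \(\pi(K)\) vanishes in positive weights, there are no nonzero maps from \(\mc N\) to \(K[1]\). Hence the triangle
\[K\xrightarrow{\eta\otimes K}K\otimes K\longrightarrow C\otimes K\longrightarrow K[1]\]
splits. Let \(\mu\) be a retraction of \(\eta\otimes K\). For any object \(s\) and any map \(x:\unit\to K\otimes s\), the composite
\[K\xrightarrow{K\otimes x}K\otimes K\otimes s\xrightarrow{\mu\otimes s}K\otimes s\]
restricts to \(x\) along \(\eta\). Taking for \(s\) the twists of \(t\), we see that (a) applies to \(K\otimes t\).
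\end{proof}

\section{A Field Object at the Height Zero Prime}\label{rational}

In this section we work in \(\DTM(\FF,\QQ)\) and assume Hypothesis~\ref{vanishing}.

\begin{proposition}\label{heightzero}
There is a field object \(M_0\) with \(\unit\in\Locid(M_0)\).
\end{proposition}

\begin{proof}
We construct a sequence \(\unit=X_0\to X_1\to\cdots\) such that:
\begin{enumerate}
\item[\((*_n)\)] \(\pi^{0,0}(X_n)\) is one-dimensional, spanned by the map \(\unit\to X_n\), and the rest of \(\pi(X_n)\) lies in degree \(1\) and weights \(>n\).
\end{enumerate}
Condition \((*_0)\) is Theorem~\ref{cohomology}(a) together with Hypothesis~\ref{vanishing}. Given \(X_{n-1}\), choose a basis of \(\pi^{1,n}(X_{n-1})\). It defines a map to \(X_{n-1}\) from a coproduct \(S_n\) of copies of \(\unit(-n)[-1]\), which we complete to a triangle
\[S_n\longrightarrow X_{n-1}\longrightarrow X_n\longrightarrow S_n[1].\]
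In weights \(<n\), the groups \(\pi(S_n)\) vanish, so \(\pi(X_n)\) agrees with \(\pi(X_{n-1})\). In weight \(n\), the map \(\pi(S_n)\to\pi(X_{n-1})\) is bijective, so \(\pi(X_n)\) vanishes. In weights \(>n\), both \(\pi(X_{n-1})\) and \(\pi(S_n[1])\) lie in degree \(1\), and hence so does \(\pi(X_n)\). This proves \((*_n)\).

Let \(M_0:=\hocolim X_n\), let \(\eta:\unit\to M_0\) be the canonical map, and put \(C:=\cone(\eta)\). Then \(\pi(M_0)\) has basis \(\eta\), and \(C\in\Loc(S_n:n\ge1)\subseteq\mc N\). By Lemma~\ref{residue}(b), \(M_0\) is a field object.

The long exact sequence of \(\eta\) shows that \(\pi^{i,m}(C)\) vanishes for \(m\le0\) and is isomorphic to \(\pi^{i+1,m}(\unit)\) for \(m>0\). So \(\pi(C)\) lies in degree \(0\), and any nonzero map from \(\unit\) to a twist of \(C\) has the form \(\unit\to C(m)\). Such a map extends successively over all the \(X_n\), because the obstruction to passing from \(X_{n-1}\) to \(X_n\) lies in
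\[\Hom(S_n,C(m))=\prod\pi^{1,m+n}(C)=0.\]
It therefore factors through \(\eta\). By Lemma~\ref{residue}(a), \(C\) is a coproduct of twists of \(M_0\). The triangle \(\unit\to M_0\to C\to\unit[1]\) now gives \(\unit\in\Locid(M_0)\).
\end{proof}

\section{Field Objects at the Height One and Two Primes}\label{modp}

In this section we work in \(\DTM(\FF,\ZZ/p)\).

\begin{remark}\label{charp}
If \(p=\chr\FF\), then \(M_p:=\unit\) is a field object, by Theorem~\ref{cohomology}(c) and Lemma~\ref{residue}. There is no object \(E_p\) in this case. For the rest of the section we assume \(p\ne\chr\FF\).
\end{remark}

\begin{definition}
We put
\[M_p:=\cone\big(\unit(-1)\xrightarrow{\beta}\unit\big),\qquad E_p:=\hocolim\big(\unit\xrightarrow{\beta}\unit(1)\xrightarrow{\beta}\cdots\big).\]
By Remark~\ref{formal}, there is a natural isomorphism
\begin{equation}\label{invert}
\pi(E_p\otimes t)\simeq\pi(t)[\beta^{-1}].
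\end{equation}
\end{definition}

\begin{proposition}\label{heightonetwo}
Both \(M_p\) and \(E_p\) are field objects, and we have \(\unit\in\Locid(M_p,E_p)\).
\end{proposition}

\begin{proof}
We have \(\pi(M_p)=\ZZ/p[\beta]/(\beta)=\ZZ/p\), and the cone of \(\unit\to M_p\) is \(\unit(-1)[1]\in\mc N\). So Lemma~\ref{residue}(b) applies to \(M_p\).

The object \(E_p\) is nonzero by \eqref{invert}. For any \(t\), the module \(\pi(t)[\beta^{-1}]\) over the graded field \(\ZZ/p[\beta^{\pm1}]\) has a homogeneous basis. After multiplying by powers of \(\beta\), we may lift the basis elements to \(\pi(t)\). They define a map \(f:\coprod_j\unit(-n_j)[-i_j]\to t\), and \(E_p\otimes f\) is an isomorphism by \eqref{invert}. Thus \(E_p\) is a field object.

Finally, the cone of \(\unit\to E_p\) lies in \(\Loc(M_p(n):n\ge1)\) by Remark~\ref{formal}.
\end{proof}

It remains to tell these two objects apart in \(\DTM(\FF,\ZZ)\).

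\begin{lemma}\label{separate}
The object \(\gamma_*M_p\) is compact, and
\[\gamma_*M_p\otimes\gamma_*M_p\ne0,\qquad\gamma_*E_p\otimes\gamma_*M_p=0.\]
\end{lemma}

\begin{proof}
The object \(x:=\gamma_*M_p\) is the cone of a map between twists of \(\cone(p)\), so it is compact. It is a nonzero retract of \(x\otimes x^\vee\otimes x\), so \(x\otimes x\ne0\). Since \(\pi(x)\) lies in weight \(0\), so does \(\pi(\gamma^*x)=\pi(\cone(p)\otimes x)\). Thus \(E_p\otimes\gamma^*x=0\) by \eqref{invert}, and the projection formula gives \(\gamma_*E_p\otimes x=0\).
\end{proof}

\section{Stratification of Integral Tate Motives}

We now apply Proposition~\ref{criterion} to the objects of Sections~\ref{rational} and~\ref{modp}.

\begin{theorem}[Stratification]\label{main}
Let \(\FF\) be an algebraically closed field satisfying Hypothesis~\ref{vanishing}, such as \(\olQ\). Then \(\DTM(\FF,\ZZ)\) has weakly noetherian spectrum and is stratified. The points of the spectrum are, without repetition, the primes \(m_0\), \(m_p\) and \(e_p\) associated to the field objects
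\[\gamma_*M_0,\qquad\gamma_*M_p\ \ (p\text{ prime}),\qquad\gamma_*E_p\ \ (p\ne\chr\FF\text{ prime}).\]
\end{theorem}

\begin{proof}
These are field objects by Remark~\ref{coefficients}. We check the two conditions of Proposition~\ref{criterion}.

(1) Let \(\mc L\) be the localizing ideal they generate. For \(k=\QQ\) or \(\ZZ/p\), the preimage of \(\mc L\) under \(\gamma_*\) is a localizing subcategory of \(\DTM(\FF,k)\) closed under twists, hence an ideal. It contains the unit by Proposition~\ref{heightzero}, Remark~\ref{charp} and Proposition~\ref{heightonetwo}. So \(\mc L\) contains the constant objects \(\QQ\) and \(\ZZ/p\) for all \(p\). It then contains every \(\ZZ/p^r\), hence \(\QQ/\ZZ=\bigoplus_p\colim_r\ZZ/p^r\), and hence \(\ZZ=\unit\).

(2) Put \(Y_p=\supp(\cone(p))\) and \(Z_p=\supp(\gamma_*M_p)\), noting that \(Z_p=Y_p\) if \(p=\chr\FF\). The spectrum is covered by the weakly visible sets
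\[\Spc(\DTM(\FF,\ZZ)^c)\setminus\bigcup_pY_p,\qquad Y_p\cap Z_p,\qquad Y_p\setminus Z_p.\]
The prime of a field object \(K\) lies in \(Y_p\) exactly when \(p\) is not invertible on \(K\). Among our objects this happens for \(\gamma_*M_p\) and \(\gamma_*E_p\), and for no others. By Lemma~\ref{separate}, \(m_p\in Z_p\) and \(e_p\notin Z_p\). So the only indices occurring in the three kinds of sets are \(m_0\), \(m_p\) and \(e_p\), respectively.
\end{proof}

\begin{remark}
The proof shows that \(m_0\) is the only prime containing every \(\cone(p)\), that \(Y_p=\{e_p,m_p\}\) for \(p\neq\chr\FF\), and that \(\{m_p\}=Y_p\cap Z_p\) is closed. Our labels therefore agree with Gallauer's.
\end{remark}

\begin{corollary}\label{telescope}
For \(\FF\) as in Theorem~\ref{main}, the smashing ideals of \(\DTM(\FF,\ZZ)\) are generated by compact objects.
\end{corollary}

\begin{proof}
By \cite[Theorem~9.11]{BHS}, this holds in any stratified category in which the generalizations of each point form a noetherian space. Here these spaces are finite, because the \(Y_p\) are finite, closed and pairwise disjoint, and cover every point except \(m_0\).
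\end{proof}

We end by showing that some restriction on \(\FF\) is necessary. The telescope below is the one used by Ayoub \cite[\S2]{Ayo} to show that realization is not conservative on big motives. Sparks \cite[Proposition~5.1]{Spa} has found a comparable failure of stratification for isotropic Tate motives.

\begin{proposition}\label{complex}
If the algebraically closed field \(\FF\) has infinite transcendence degree over its prime field, for instance if \(\FF=\mathbb C\), then \(\DTM(\FF,\ZZ)\) is not stratified.
\end{proposition}

\begin{proof}
Choose \(a_1,a_2,\ldots\in\FF\) algebraically independent over the prime field \(\FF_0\). Put \(u=\unit(1)[1]\), view each \(a_n\in K_1^M(\FF)\) as a map \(\unit\to u\), and let
\[t:=\hocolim\big(\unit\xrightarrow{a_1}u\xrightarrow{a_2}u^{\otimes2}\xrightarrow{a_3}\cdots\big).\]
If \(t=0\), then some symbol \(\{a_1,\dots,a_n\}\) vanishes in \(K_n^M(\FF)\). It then vanishes over a finite extension of a rational function field \(L=\FF_0(a_1,\dots,a_n,b_1,\dots,b_r)\), and taking the norm shows that it is torsion in \(K_n^M(L)\). But its iterated residue along \(a_n=0,\dots,a_1=0\) is \(\pm1\in\ZZ\). Hence \(t\neq0\).

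On the other hand, \(\pi(t\otimes t)=\colim_n\pi(u^{\otimes n}\otimes u^{\otimes n})\), and up to sign the transition maps are multiplication by
\[\{a_n,a_n\}=\{a_n,-1\}=2\{\sqrt{a_n},-1\}=0.\]
So \(t\otimes t=0\). If the category were stratified, \eqref{strat} would provide a prime \(\mc P\) with \(g(\mc P)\otimes t\ne0\) and \(g(\mc P)\in\Locid(t)\). This is impossible, since \(t\) kills every object of \(\Locid(t)\).
\end{proof}

\end{document}
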